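\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lcm}{lcm}

\title{On the Erd\H{o}s--Tur\'an law for Ewens permutations\\
when the parameter grows with the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Tur\'an law says that the logarithm of the order of a random permutation of $n$ letters is asymptotically normal. It is known under the Ewens measure with a fixed parameter $\theta$. We study what becomes of it when $\theta\ge1$ depends on $n$. The classical normalization is valid if and only if $\theta=o(\log n/(\log\log n)^2)$. With a new explicit normalization, asymptotic normality holds for every sequence $\theta\le n/(\log n)^{1.11}$, and the variance changes its form at $\theta=n^{1/3}$ and at $\theta=n^{1/2}$. For larger $\theta$ the answer depends on the primes in one short interval. Under Cram\'er's conjecture, normality persists for $\theta=o(n/(\log\log n)^2)$. Unconditionally, it fails for some sequences $\theta\asymp n/\log\log n$ and whenever $\theta/n$ does not tend to zero.
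\end{abstract}

\section{Introduction}
For a positive integer $n$ and a parameter $\theta>0$, the \emph{Ewens measure} gives a permutation of $n$ letters with $k$ cycles the probability $\theta^k/(\theta)_n$, where $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$. The numbers $C_j$ of cycles of length $j$ then obey the sampling formula of Ewens \cite{Ew},
\begin{equation}\label{ESF}
\PP(C_1=c_1,\ldots,C_n=c_n)=\frac{n!}{(\theta)_n}\prod_{j=1}^n\frac{(\theta/j)^{c_j}}{c_j!},
\qquad \sum_{j=1}^n jc_j=n .
\end{equation}
Our object is the order of the permutation, $O_n=\lcm\{j:C_j>0\}$. For fixed $\theta$ it satisfies the \emph{Erd\H{o}s--Tur\'an law}
\begin{equation}\label{ET}
\frac{\log O_n-\frac{\theta}{2}\log^2n}{\sqrt{\frac{\theta}{3}\log^3n}}\Rightarrow N(0,1),
\end{equation}
proved in \cite{ET} for $\theta=1$ and in \cite{AT} for general $\theta$.

Letting $\theta$ grow with $n$ interpolates between a uniform permutation and the identity. This setting has been studied for the number of cycles \cite{Fe,Ts1} and for the group generated by several permutations \cite{Eb}. We know of no limit law for the order in it. The usual route to \eqref{ET} replaces the least common multiple of the cycle lengths by their product. When $\theta$ is a power of $n$, the cycle lengths share so many prime factors that this replacement changes even the leading terms of the mean and the variance.

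We answer three questions. The first is how far \eqref{ET} itself extends. Corollary \ref{classical} shows that it holds exactly when $\theta=o(\log n/(\log\log n)^2)$.

The second is what replaces it. With $\mu_n$ and $\sigma_n$ as in \eqref{mu} and \eqref{sigma} below, Theorem \ref{main} gives
\begin{equation}\label{CLT}
\frac{\log O_n-\mu_n}{\sigma_n}\Rightarrow N(0,1)
\end{equation}
for every sequence $1\le\theta\le n/(\log n)^{1.11}$. For example, if $\theta=n^\alpha$, then
\begin{equation}\label{phase}
\sigma_n^2\sim
\begin{cases}
\frac16\{(1-2\alpha)^2(1+\alpha)+(1-3\alpha)^3\}\,n^\alpha\log^3n & (0\le\alpha\le1/3),\\[2pt]
\frac16(1-2\alpha)^2(1+\alpha)\,n^\alpha\log^3n & (1/3\le\alpha<1/2),\\[2pt]
(1-\alpha)(\log 2)\,n^{1-\alpha}\log n & (1/2<\alpha<1).
\end{cases}
\end{equation}
The critical window $\theta\asymp\sqrt n$ is also described.

The third is where normality ends. For large $\theta$, only the prime powers in an interval of length about $n/\theta$ are in doubt as divisors of $O_n$. Theorem \ref{main} gives normality when this interval contains many primes, and Theorem \ref{atom} excludes it when the interval contains boundedly many prime powers. The one situation which the two theorems leave undecided is an interval with few primes but many higher prime powers.

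\subsection{Notations}
The letter $p$ denotes a prime, and $q,r$ denote prime powers. Let $\Lambda$ be the von Mangoldt function and $\psi(z)=\sum_{q\le z}\Lambda(q)$. We put $\ell=\log n$ and $\log^+z=\max(\log z,0)$. The symbols $O$, $o$, $\sim$, $\asymp$, $O_p$, $o_p$ have their usual meanings as $n\to\infty$, and inequalities are claimed for all large $n$. The letter $C$ without a subscript denotes an absolute constant.

For $\nu>0$, define
\[
x=\frac{\nu}{\nu+\theta},\qquad L=\frac1{\log(1/x)},\qquad \lambda_j=\frac{\theta x^j}{j}\quad(j\ge1).
\]
We write $L(\nu)$, $\lambda_j(\nu)$ and so on when $\nu$ varies. \emph{If no argument is shown, then $\nu=n$.} Note that $\nu/\theta\le L(\nu)\le\nu/\theta+1/2$. For positive $u,y,s$, put
\[
h(u)=-\log(1-e^{-u}),\qquad a(y)=\frac{\theta}{y}h\Bigl(\frac yL\Bigr),\qquad
b(y)=\frac{\theta}{e^{y/L}-1},\qquad w(s)=e^{-s}(1-e^{-s}).
\]
For a positive integer $d$ we have $\sum_{d\mid j}\lambda_j=a(d)$ and $\sum_{d\mid j}j\lambda_j=b(d)$. The function $a$ decreases from $\infty$ to $0$, and $y_*$ denotes the solution of $a(y_*)=1$. Our normalizing sequences are
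\begin{gather}
\mu_n=\sum_q\Lambda(q)(1-e^{-a(q)}),\label{mu}\\
\sigma_n^2=V_n+\frac\theta6\Bigl(\log^+\frac n{\theta^3}\Bigr)^3,
\qquad V_n=\sum_q\Lambda(q)^2w(a(q)).\label{sigma}
\end{gather}
The numbers of primes and of prime powers which are in doubt are measured by
\[
W_n=\sum_p w(a(p)),\qquad W_n^*=\sum_q w(a(q)).
\]

\subsection{Asymptotic settings}
Throughout, $\theta=\theta_n\ge1$ is an arbitrary sequence, not necessarily monotone. We distinguish four cases.
\begin{quote}
Case I: $\theta/\sqrt n\to0$.\qquad Case II: $\theta/\sqrt n\to c\in(0,\infty)$.\\
Case III: $\theta/\sqrt n\to\infty$ and $\theta/n\to0$.\qquad Case IV: $\liminf\theta/n>0$.
\end{quote}
Every subsequence has a further subsequence which belongs to one case. In proving a convergence we may therefore fix the case, and likewise assume that $\theta$ stays on one side of a given power of $n$.

\subsection{Organization}
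Section \ref{lit} recalls earlier work and states the results which we quote. Section \ref{prelim} evaluates $\mu_n$, $\sigma_n$, $W_n$ and $W_n^*$. Section \ref{poisson} couples the cycle lengths with independent Poisson variables. The limit theorems are proved in Section \ref{limit}. Two elementary lemmas are placed in the Appendix.

\section{Results in the literature}\label{lit}
\subsection{Normal approximations for $\log O_n$}
Later proofs of \eqref{ET}, such as those in \cite{DP,AT}, start from the identity
\begin{equation}\label{mangoldt}
\log O_n=\sum_q\Lambda(q)\,1\{C_j>0\text{ for some multiple $j$ of $q$}\}
\end{equation}
and compare it with $\sum_jC_j\log j$. We use the same identity. For fixed $\theta$, Barbour and Tavar\'e \cite{BT} showed that the error in the normal approximation is $O(\ell^{-1/2})$ if $\theta\ell\log\ell$ is subtracted from the centering in \eqref{ET}. The law was extended to stick-breaking models by Gnedin, Iksanov and Marynych \cite{GIM}. Storm and Zeindler \cite{SZ1,SZ2} extended it to cycle weights depending on the length, including the weights $j^\gamma$ with $0<\gamma<1$. Recent work on the point probabilities of $O_n$ in the uniform case is in \cite{Be}. In all of these models the parameters do not depend on $n$. We shall also use Landau's deterministic bound $\log O_n=O(\sqrt{n\ell})$ from \cite{La}.

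\subsection{The Feller coupling and Poissonization}\label{feller}
Let $\xi_1,\xi_2,\ldots$ be independent Bernoulli variables with $\PP(\xi_i=1)=\theta/(\theta+i-1)$. For every $m\ge1$, the counts of the spacings between consecutive ones in the string $\xi_1\cdots\xi_m1$ have the law \eqref{ESF} with $m$ in place of $n$. This is the Feller coupling; see \cite{ABT}.

Let $\cC_m$ be the set of lengths of these spacings, $B_m$ the length of the last one, and $\cG_m$ the set of lengths of the others. Put $\cC_0=\cG_0=\emptyset$ and $B_0=1$. Then $\cG_m$ increases with $m$, and
\begin{equation}\label{incl}
\cG_m\subset\cC_m\subset\cG_m\cup\{B_m\},\qquad \EE[B_m-1]\le m/\theta .
\end{equation}
Indeed, the recursion $B_m=1+(1-\xi_m)B_{m-1}$ gives $\EE B_m=1+(m-1)/(\theta+1)$ for $m\ge1$.

Let $T(\nu)$ be independent of $(\xi_i)$ and negative binomial, with $\PP(T(\nu)=m)=(1-x)^\theta x^m(\theta)_m/m!$. Multiplying this probability by \eqref{ESF} shows that the spacing counts at the random size $T(\nu)$ are independent Poisson variables with means $\lambda_j(\nu)$. This device is due to Shepp and Lloyd \cite{SL} and Watterson \cite{Wa}. That the usual means $\theta/j$ should be tilted for large $\theta$ was noted by Tsukuda \cite{Ts2}, who considered $(\theta/j)(n/\theta)^j$ when $\theta/n\to\infty$. Our choice of $x$ makes $\EE T(\nu)=\nu$ for all $\theta$.

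\subsection{Auxiliary results}
We use the prime number theorem and the classical estimates
\[
\psi(z)=O(z),\qquad \psi(z)-\sum_{p\le z}\log p=O(\sqrt z),\qquad
\sum_{q\le z}\frac{\Lambda(q)}q=\log z+O(1);
\]
see \cite{MV}. Huxley \cite{Hu} proved that, for every $\varepsilon>0$,
\begin{equation}\label{huxley}
\psi(z+t)-\psi(z)\sim t\quad\text{as $z\to\infty$, uniformly for } z^{7/12+\varepsilon}\le t\le z .
\end{equation}
Baker, Harman and Pintz \cite{BHP} proved that $[z-z^{0.525},z]$ contains a prime for all large $z$. By \emph{Cram\'er's conjecture} \cite{Cr} we mean the statement that the gap following a prime $p$ is $O(\log^2p)$. It is assumed only where this is stated.

Let $Z=(Z_j)$ have independent Poisson coordinates with means $\lambda_j$, and let $e_j$ be the $j$-th unit vector. The Poincar\'e inequality \cite[Chapter 18]{LP} says that every square integrable $R(Z)$ satisfies
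\begin{equation}\label{poincare}
\var R(Z)\le\sum_j\lambda_j\,\EE\bigl[\{R(Z+e_j)-R(Z)\}^2\bigr].
\end{equation}

\section{Preliminary results}\label{prelim}
We begin with the normalizing sequences.

\begin{prop}\label{caseI}
In Case I, put $D=\log(n/\theta^2)$. Then
\[
\mu_n=\frac\theta2(D-\log D)^2+O(\theta D),\qquad V_n\sim\frac\theta6D^2\log(n\theta).
\]
Moreover, with $y=\theta D$,
\begin{align}
\sum_{q>y}\Lambda(q)\log(q+L)\,a(q)^2&=O(\theta D\ell),\label{S0}\\
\sum_{q>y}\Lambda(q)^2a(q)&=V_n+O(\theta D\ell),\label{S2}\\
\sum_{q,r>y}\Lambda(q)\Lambda(r)\,a(qr)&=\frac\theta6\Bigl(\log^+\frac n{\theta^3}\Bigr)^3+O(\theta\ell^2\log\ell).\label{S3}
\end{align}
\end{prop}

\begin{proof}
Here $D\to\infty$ and $D\le\ell$. Put $A=\log L$, $Y=\log y$ and $H=A-Y=D-\log D+o(1)$. For $q>y$, Lemma \ref{A1}(i) gives $a(q)\le2\theta D/q$. Lemma \ref{A2}(i) then yields \eqref{S0} and $\sum_{q>y}\Lambda(q)a(q)^2=O(\theta D)$. Since $1-e^{-s}$ and $w(s)$ are both $s+O(s^2)$, and $\psi(y)=O(\theta D)$, we obtain \eqref{S2} and
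\[
\mu_n=\sum_{q>y}\Lambda(q)a(q)+O(\theta D).
\]

Apply Lemma \ref{A2}(ii) to the functions $h(e^v/L)$ and $vh(e^v/L)$, whose total variations on $[Y,\infty)$ are $O(D)$ and $O(D\ell)$. By Lemma \ref{A1}(i) we may replace $h(e^v/L)$ by $(A-v)^+$ in the resulting integrals, with errors of the same two orders. Hence
\[
\sum_{q>y}\Lambda(q)a(q)=\frac\theta2H^2+O(\theta D),\qquad
\sum_{q>y}\Lambda(q)(\log q)\,a(q)=\frac\theta6H^2(A+2Y)+O(\theta D\ell).
\]
Replacing $\Lambda(q)\log q$ by $\Lambda(q)^2$ affects only higher prime powers and costs $O(\theta D)$. As $A+2Y\sim\log(n\theta)$, the formulas for $\mu_n$ and $V_n$ follow.

In \eqref{S3}, replace $h(qr/L)$ by $\log^+(L/qr)$. By Lemma \ref{A1}(i) and $qr\ge q+r$, the error is at most $2\theta\{\sum_q\Lambda(q)e^{-q/L}/q\}^2=O(\theta\ell^2)$. Two applications of Lemma \ref{A2}(ii) show that the remaining sum is $\theta\{(A-2Y)^+\}^3/6+O(\theta\ell^2)$. Finally, $A-2Y=\log(n/\theta^3)+O(\log\ell)$.
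\end{proof}

\begin{prop}\label{caseII}
(i) In Case II,
\[
\mu_n\sim\frac{\sqrt n}{c}\int_0^\infty\bigl(1-e^{-c^2h(u)/u}\bigr)du,\qquad
\sigma_n^2\sim\frac{\sqrt n\log n}{2c}\int_0^\infty w\Bigl(\frac{c^2h(u)}u\Bigr)du .
\]
(ii) In Case III, if $\theta\le n/\ell^{3/2}$, then
\[
\mu_n\sim y_*\sim\frac n\theta\log\frac{\theta^2}n,\qquad
\sigma_n^2\sim(\log2)\,\frac n\theta\log y_* .
\]
\end{prop}

\begin{proof}
In both cases $\sigma_n^2=V_n$ and $L\sim n/\theta$.

(i) We have $a(uL)=\kappa h(u)/u$ with $\kappa=\theta/L\to c^2$. The measures $L^{-1}\sum_q\Lambda(q)\delta_{q/L}$ converge vaguely to Lebesgue measure and give mass $O(u)$ to $[0,u]$. The higher prime powers carry vanishing mass on bounded sets. The functions $1-e^{-a(uL)}$ and $w(a(uL))$ converge locally uniformly on $(0,\infty)$ and are $O(e^{-u})$. For $q=uL$, the ratio $\Lambda(q)/\log L$ is at most $1+u$, and for primes it tends to one locally uniformly in $u$. Thus $\mu_n/L$ and $V_n/(L\log L)$ converge to the two integrals.

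(ii) The number $u_*=y_*/L$ solves $u/h(u)=\theta/L$. Therefore $u_*\to\infty$ and $u_*\sim\log(\theta^2/n)$. Lemma \ref{A1}(iv) gives $y_*\le2L\ell\le2L^{5/3}$. Since $3/5>7/12$, \eqref{huxley} shows that the measures
\[
L^{-1}\sum_q\Lambda(q)\,\delta_{(q-y_*)/L}
\]
converge vaguely to Lebesgue measure on $\mathbb R$, and give mass at most $2$ to every unit interval in $[-u_*/2,u_*]$. The higher prime powers up to $2y_*$ carry total mass $O(\sqrt{y_*}/L)=o(1)$.

By Lemma \ref{A1}(ii), $a(y_*+sL)\to e^{-s}$ locally uniformly. The same lemma shows that this quantity is at most $e^{-s}$ for $s\ge0$ and at least $e^{-s}$ for $s\le0$. Hence, at the point $y=y_*+sL$,
\[
w(a(y))\le e^{-|s|},\qquad \bigl|1-e^{-a(y)}-1\{s\le0\}\bigr|\le e^{-|s|}.
\]
By Lemma \ref{A2}(i), the prime powers outside $[y_*/2,2y_*]$ contribute $O(y_*e^{-u_*/2})=o(L)$ to $\mu_n-\psi(y_*)$, and $o(L\log y_*)$ to $V_n$. It follows that $\mu_n=\psi(y_*)+O(L)\sim y_*$ and
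\[
\frac{V_n}{L\log y_*}\to\int_{-\infty}^\infty w(e^{-s})\,ds=\int_0^\infty\frac{e^{-t}-e^{-2t}}t\,dt=\log2 .\qedhere
\]
\end{proof}

\begin{rem}
Propositions \ref{caseI} and \ref{caseII} give \eqref{phase}. The second term of $\sigma_n^2$ comes from cycle lengths divisible by two primes larger than $\theta$. Almost all cycles have length $O(n/\theta)$, which explains the transition at $\theta=n^{1/3}$.
\end{rem}

Next we estimate $W_n$ and $W_n^*$.

\begin{prop}\label{W}
(i) If $\theta\le n/\ell^{1.11}$, then $W_n\to\infty$.\\
(ii) Under Cram\'er's conjecture, $W_n\to\infty$ whenever $\theta=o(n/\log^2\ell)$.\\
(iii) For all $\theta$, we have $W_n\le W_n^*\le2(1+n/\theta)$.\\
(iv) For every sequence $1\le L_0\le\log\ell$, there is a sequence $\theta$ with $L_0/2\le n/\theta\le2L_0$ and $W_n^*=O(L_0/\log\ell)$.
\end{prop}

\begin{proof}
(i) We have $L\to\infty$, so $a(y)\to\infty$ for each fixed $y$, and $y_*\to\infty$. Put $\Delta=\min(y_*,L)$. By Lemma \ref{A1}(ii), $e^{-3}\le a(y)\le1$ on $[y_*,y_*+\Delta]$. It is thus enough to show that the number of primes in this interval diverges. Lemma \ref{A1}(iv) gives $y_*\le2L^{1+1/1.11}$, and $0.525(1+1/1.11)<1$. Hence $\Delta/y_*^{0.525}\to\infty$, and the theorem of Baker, Harman and Pintz applies.

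(ii) By (i), we may suppose that $n/\theta\le\ell^{1.11}$. Then $a(L)>1$, so $\Delta=L$. Also $y_*\to\infty$ and $\log y_*=O(\log\ell)$. The number of primes in $[y_*,y_*+L]$ is at least of order $L/\log^2\ell$, which diverges.

(iii) We have $a(d+1)\le xa(d)$ and $w(s)\le\min(s,1/s)$. Summing two geometric series gives $\sum_{d\ge1}w(a(d))\le2/(1-x)$.

(iv) Fix $n$, and regard $\theta=n(e^{1/L}-1)$ as a function of $L\in[L_0,2L_0]$. By Lemma \ref{A1}(i), $a(q)\ge n^{1/3}$ for $q\le L_0\ell/2$, and $\sum_{q>6L_0\ell}a(q)=O(1/n)$. These two ranges contribute $O(1/n)$ to $W_n^*$. For the other $q$, using $-h'/h\ge1$,
\[
\frac{\partial}{\partial L}\log a(q)\ge\frac{q-(1+L)}{L^2}\ge\frac{\ell}{16L_0}.
\]
Since $\int_0^\infty w(s)\,ds/s=\log2$, we get $\int_{L_0}^{2L_0}w(a(q))\,dL=O(L_0/\ell)$. There are $O(L_0\ell/\log\ell)$ prime powers up to $6L_0\ell$. So the average of $W_n^*$ over $L\in[L_0,2L_0]$ is $O(L_0/\log\ell)$, and some value of $L$ does at least as well.
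\end{proof}

\section{Poisson approximations for the cycle lengths}\label{poisson}
We enclose the size $n$ between two negative binomial sizes and use the monotonicity of $\cG_m$. The idea of removing a Poissonization by monotonicity is familiar from Johansson's lemma \cite{Jo}. Here it reduces the approximation error to a difference of two explicit means.

Let $\gamma$ be a gamma variable with shape and rate both equal to $\theta$, and let $\Pi$ be a unit rate Poisson process. Take $\gamma$, $\Pi$ and $(\xi_i)$ independent. Then $T(\nu)=\Pi(\nu\gamma)$ has the negative binomial law of Subsection \ref{feller}. Put
\[
M=\frac{n\theta}{n+\theta},\qquad \omega=\ell^{1/4},\qquad \delta=\frac{\omega}{\sqrt M},\qquad \nu_\pm=ne^{\pm\delta},
\]
and write $T=T(n)$ and $T_\pm=T(\nu_\pm)$. Then $T_-\le T\le T_+$ and $\min(n,\theta)/2\le M\le\min(n,\theta)$.

\begin{lem}\label{sandwich}
For every sequence $\theta\ge1$, we have $\PP(T_-\le n\le T_+)\to1$.
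\end{lem}

\begin{proof}
If $\delta\le1$, then $\nu_-\ge n/e\ge M/e$. Otherwise $M<\omega^2$ and $\nu_-\ge ne^{-\sqrt2\omega}\ge M$. In either case $\nu_-\to\infty$. Uniformly in $\theta\ge1$ we have $\log\gamma=O_p(\theta^{-1/2})$, and $\Pi(z)=z+O_p(\sqrt z)$. Hence
\[
\log(T_\pm/\nu_\pm)=O_p(\theta^{-1/2}+\nu_-^{-1/2})=O_p(M^{-1/2})=o_p(\delta).\qedhere
\]
\end{proof}

For a finite set $\mathcal A$ of positive integers, let $f(\mathcal A)=\log\lcm\mathcal A$, with $f(\emptyset)=0$. Then $f(\cC_n)$ has the law of $\log O_n$. Let $\mu(\nu)$ be the sum \eqref{mu} formed with the parameter $\nu$. By \eqref{mangoldt}, $\EE f(\cC_{T(\nu)})=\mu(\nu)$.

\begin{prop}\label{small}
If $\theta\le n^{3/4}$, then $f(\cC_n)-f(\cC_T)=o_p(\sigma_n)$.
\end{prop}

\begin{proof}
The function $f$ is monotone, and adding an element $k$ raises it by at most $\log k$. By \eqref{incl}, on the event of Lemma \ref{sandwich},
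\[
|f(\cC_n)-f(\cC_T)|\le\{f(\cG_{T_+})-f(\cG_{T_-})\}+\log B_n+\log B_T .
\]
The term in braces is always nonnegative, and its expectation is at most $\mu(\nu_+)-\mu(\nu_-)+\EE\log B_{T_-}$. By \eqref{incl} and Jensen's inequality, each of $\log B_n$, $\log B_T$ and $\log B_{T_-}$ has expectation at most $\log(1+n)$. Propositions \ref{caseI} and \ref{caseII} show that $\sigma_n/\ell\to\infty$. It remains to prove
\begin{equation}\label{goal}
\mu(\nu_+)-\mu(\nu_-)=o(\sigma_n).
\end{equation}

In the rest of the proof, $x$, $L$, $a$ and $b$ are taken at a point $\nu\in[\nu_-,\nu_+]$. Since $d\log x/d\log\nu=1-x\le1/L$,
\[
\frac{d\mu}{d\log\nu}\le\frac1L\sum_q\Lambda(q)\,b(q)\,e^{-a(q)} .
\]
Fix $y\ge1$. For $q\le y$, Lemma \ref{A1}(iii) gives $b(q)e^{-a(q)}\le y+L$. For $q>y$, use Lemma \ref{A2}(i), the bound $b(y)\le(y+L)a(y)$, and the identity $\int_y^\infty b=Ly\,a(y)$. Together these give
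\begin{equation}\label{deriv}
\frac{d\mu}{d\log\nu}\le Cy\Bigl(1+\frac yL\Bigr)(1+a(y)).
\end{equation}

In Case I, take $y=\theta D$. Either $\delta\le1$, or $\theta<2\omega^2$ and $D\sim\ell$. In both situations $\delta=o(D)$. Thus $\log(L/y)\sim D$ uniformly in $\nu$, so that $y\le L$ and $a(y)\le2$. By \eqref{deriv}, the left side of \eqref{goal} is $O(\delta\theta D)=O(\omega\sqrt\theta D)$, whereas $\sigma_n^2\ge V_n\asymp\theta D^2\ell$.

In Cases II and III, we have $\delta\to0$ and $L\sim n/\theta$, and $\kappa=\theta/L$ is bounded away from zero. Take $y=L\eta$ with $\eta=\log(e+\kappa)$. Then $a(y)\le\kappa/(e^\eta-1)\le1$, and
\[
\delta\,\frac{d\mu}{d\log\nu}=O\Bigl(\frac{\omega L\eta^2}{\sqrt\theta}\Bigr)
=O\Bigl(\omega\sqrt L\,\frac{\eta^2}{\sqrt\kappa}\Bigr)=O\Bigl(\omega\sqrt{\frac n\theta}\Bigr).
\]
Here $\sigma_n^2\asymp(n/\theta)\ell$, because $\theta\le n^{3/4}$. Since $\omega=o(\sqrt\ell)$, \eqref{goal} holds in every case.
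\end{proof}

For larger $\theta$, the whole set of cycle lengths can be approximated in total variation.

\begin{prop}\label{large}
If $\theta\ge n^{3/4}$, then $\PP(\cC_n\ne\cC_T)\to0$.
\end{prop}

\begin{proof}
Here $\delta=O(\omega n^{-3/8})$. For $\nu\in[\nu_-,\nu_+]$ we have $M/2\le\lambda_1(\nu)\le2n$ and $L(\nu)\le3n^{1/4}$.

First we deal with the last spacings. Let $k=\lceil L(\nu_-)\ell/4\rceil\le n^{1/4}\ell$. For $j\le k$,
\[
\lambda_j(\nu_-)\ge\lambda_1(\nu_-)\,n^{-1/4}/k\ge n^{1/5}.
\]
With probability tending to one, every $j\le k$ therefore occurs at least twice as a spacing at size $T_-$, and so belongs to $\cG_{T_-}$. By \eqref{incl} and Markov's inequality, each of $B_n$, $B_T$ and $B_{T_-}$ exceeds $k$ with probability at most $n/(\theta k)=O(1/\ell)$. Thus
\begin{equation}\label{bdry}
\PP(B_n,B_T,B_{T_-}\in\cG_{T_-})\to1 .
\end{equation}

Next put $\varphi(\nu)=\EE|\cC_{T(\nu)}|=\sum_j(1-e^{-\lambda_j(\nu)})$. With all quantities taken at $\nu$, and $d=\lceil L\log(2n)\rceil$,
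\[
\frac{d\varphi}{d\log\nu}=(1-x)\sum_jj\lambda_je^{-\lambda_j}
\le(1-x)d^2+\lambda_1x^d=O(n^{1/4}\ell^2),
\]
where we used $1-x\le\min(1,1/L)$. Consequently,
\[
\EE\bigl[|\cG_{T_+}|-|\cG_{T_-}|\bigr]\le\varphi(\nu_+)-\varphi(\nu_-)+\PP(B_{T_-}\notin\cG_{T_-})\to0 .
\]
So $\cG_{T_+}=\cG_{T_-}$ with probability tending to one. Together with \eqref{incl}, \eqref{bdry} and Lemma \ref{sandwich}, this shows that $\cC_n$ and $\cC_T$ both equal $\cG_{T_-}$ with probability tending to one.
\end{proof}

\section{Limit theorems for the order}\label{limit}
\subsection{The independent model}
Let $Z_j$ be independent Poisson variables with means $\lambda_j$, and put
\[
N_q=\sum_{q\mid j}Z_j,\qquad F=\sum_q\Lambda(q)\,1\{N_q>0\}.
\]
Then $N_q$ is Poisson with mean $a(q)$, the variable $F$ has the law of $f(\cC_T)$, and $\EE F=\mu_n$. For small $\theta$, we show that $F$ is nearly a sum of independent terms indexed by the cycle lengths. For large $\theta$, it is nearly a sum of independent terms indexed by the primes.

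\begin{lem}\label{linear}
If $\theta\le n^{2/5}$, then $(F-\mu_n)/\sigma_n\Rightarrow N(0,1)$.
\end{lem}

\begin{proof}
We use the notation of Proposition \ref{caseI}. Now $D\asymp\ell$, so $\sigma_n^2\asymp\theta\ell^3$. Put
\[
g(j)=\sum_{q\mid j,\ q>y}\Lambda(q),\qquad S=\sum_jg(j)Z_j,\qquad R=F-S .
\]
Both $F$ and $S$ lie between $0$ and $\sum_jZ_j\log j$, so $R$ is square integrable. Raising $Z_j$ by one changes $R$ by
\[
\sum_{q\mid j,\ q\le y}\Lambda(q)1\{N_q=0\}-\sum_{q\mid j,\ q>y}\Lambda(q)1\{N_q>0\}.
\]
The two sums add up to at most $\log j$. Hence the square of this change is at most $\log j$ times their total. Jensen's inequality and Lemma \ref{A1}(iii) give
\[
\sum_{q\mid j}\lambda_j\log j\le a(q)\log\frac{b(q)}{a(q)}\le a(q)\log(q+L).
\]
Therefore, by \eqref{poincare} and \eqref{S0},
\[
\var R\le\sum_{q\le y}\Lambda(q)a(q)e^{-a(q)}\log(2L)+\sum_{q>y}\Lambda(q)a(q)^2\log(q+L)
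=O(\theta\ell^2)=o(\sigma_n^2).
\]

Next,
\[
\var S=\sum_j\lambda_jg(j)^2=\sum_{q,r>y}\Lambda(q)\Lambda(r)\,a(\lcm(q,r)).
\]
Compare this with the total of the sums in \eqref{S2} and \eqref{S3}. They differ only by terms of the form $(\log p)^2a(p^k)$ with $k\ge2$, each occurring $O(k)$ times. Since $a(d)=O(\theta\ell/d)$, the difference is $O(\theta\ell)$. Thus $\var S\sim\sigma_n^2$.

Finally, $\sum_j\lambda_jg(j)^3\le\sum_j\lambda_j\log^3j=O(\theta\ell^4)=o(\sigma_n^3)$. For each real $t$,
\[
\log\EE\,e^{it(S-\EE S)/\sigma_n}=\sum_j\lambda_j\Bigl(e^{itg(j)/\sigma_n}-1-\frac{itg(j)}{\sigma_n}\Bigr)\to-\frac{t^2}2 .
\]
As $F-\mu_n=(S-\EE S)+(R-\EE R)$, the lemma follows.
\end{proof}

\begin{lem}\label{byprimes}
If $n^{2/5}<\theta\le n$ and $W_n\to\infty$, then $(F-\mu_n)/\sigma_n\Rightarrow N(0,1)$.
\end{lem}

\begin{proof}
Here $\sigma_n^2=V_n$ and $1\le L\le2n^{3/5}$. Put $J=4L\ell$. Then
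\begin{equation}\label{tail}
\sum_{j>J}j\lambda_j\le\frac{\theta n^{-4}}{1-x}\le2n^{-3}.
\end{equation}
If $\theta\le n^{1/10}L$, let $Q=\min(\theta,L)/(3\ell^2)$; in this case $\min(\theta,L)\ge n^{2/5}$. Otherwise let $Q=L\ell/20$. Using $a(Q)\ge\theta e^{-Q/L}/Q$, we find in both cases that
\begin{equation}\label{Q}
a(Q)\ge\ell^2,\qquad Q<J<Q^2 .
\end{equation}

For $Q<q\le J$, let $I_q$ indicate that $Z_j>0$ for some multiple $j\le J$ of $q$. Put
\[
Y_p=(\log p)\sum_{k:\ Q<p^k\le J}I_{p^k},\qquad F'=\psi(Q)+\sum_pY_p .
\]
By \eqref{tail} and \eqref{Q}, $\PP(F\ne F')\to0$. Since $Q^2>J$, no $j\le J$ is divisible by two powers of distinct primes which both exceed $Q$. Hence the $Y_p$ are independent. Also $0\le Y_p\le\log J$.

By \eqref{tail} and \eqref{Q}, the prime powers outside $(Q,J]$ contribute $\psi(Q)+o(1)$ to $\mu_n$ and $o(1)$ to $V_n$. Replacing $I_q$ by $1\{N_q>0\}$ changes each mean and covariance by $O(n^{-3})$, and so changes $\EE F'$ and $\sum_p\var Y_p$ by $O(\psi(J)^2n^{-3})=o(1)$. In particular, $\EE F'=\mu_n+o(1)$.

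For two powers $q<r$ of the same prime, $N_r>0$ implies $N_q>0$. The covariance of the two indicators is therefore
\[
e^{-a(q)}(1-e^{-a(r)})\le\frac qr\,a(q)e^{-a(q)},
\]
by Lemma \ref{A1}(ii). Moreover $\sum_ka(p^k)e^{-a(p^k)}\le4$, since $a(p^{k+1})\le a(p^k)/2$ and $se^{-s}\le\min(s,1/s)$. It follows that
\[
\sum_p\var Y_p=V_n+O\Bigl(\sum_{p\le J}\frac{\log^2p}p\Bigr)=V_n+O(\log^2J).
\]
On the other hand, \eqref{Q} gives
\[
V_n\ge(\log Q)^2(W_n-Qe^{-\ell^2})\ge\tfrac14(\log J)^2(W_n-1).
\]
Thus $\log J=o(\sigma_n)$ and $\sum_p\var Y_p\sim\sigma_n^2$. Lindeberg's theorem applies to $F'$.
\end{proof}

\subsection{Asymptotic normality}
\begin{thm}\label{main}
Let $\theta\ge1$ be any sequence such that $W_n\to\infty$. Then
\[
\frac{\log O_n-\mu_n}{\sigma_n}\Rightarrow N(0,1).
\]
In particular, this holds whenever $\theta\le n/(\log n)^{1.11}$. Under Cram\'er's conjecture, it holds whenever $\theta=o(n/(\log\log n)^2)$.
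\end{thm}

\begin{proof}
By Proposition \ref{W}(iii), $\theta\le n$ for large $n$. Lemmas \ref{linear} and \ref{byprimes} show that $(f(\cC_T)-\mu_n)/\sigma_n\Rightarrow N(0,1)$. Propositions \ref{small} and \ref{large} allow us to replace $\cC_T$ by $\cC_n$. The last two assertions follow from Proposition \ref{W}(i) and (ii).
\end{proof}

We can now find the exact range of the classical statement.

\begin{cor}\label{classical}
For a sequence $\theta\ge1$, the convergence \eqref{ET} holds if and only if
\[
\theta=o\Bigl(\frac{\log n}{(\log\log n)^2}\Bigr).
\]
\end{cor}

\begin{proof}
In Cases II, III and IV, Landau's bound shows that the left side of \eqref{ET} tends to $-\infty$.

In Case I, \eqref{CLT} holds with $\sigma_n^2=O(\theta\ell^3)$. Put $G=\ell-(D-\log D)=2\log\theta+\log D$. Then $G\le\ell$ and $G\asymp\log(\theta\ell)$. Proposition \ref{caseI} gives
\[
\frac{\theta\ell^2/2-\mu_n}{\sqrt{\theta\ell^3}}
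=\frac{\theta G(2\ell-G)/2+O(\theta D)}{\sqrt{\theta\ell^3}}
\asymp\sqrt{\frac\theta\ell}\,\log(\theta\ell).
\]
By \eqref{CLT}, this quantity must tend to zero if \eqref{ET} holds. It does so exactly when $\theta=o(\ell/\log^2\ell)$. In that range $\sigma_n^2\sim\theta\ell^3/3$, so the condition is also sufficient.
\end{proof}

\subsection{Failure of normality}
When few prime powers are in doubt, the order has a large atom.

\begin{thm}\label{atom}
Suppose that $\theta\ge n^{3/4}$, and let $d_n$ be the largest $j$ with $\lambda_j\ge1$. Then
\[
\PP\bigl(O_n=\lcm(1,2,\ldots,d_n)\bigr)\ge\exp(-CW_n^*)-o(1).
\]
\end{thm}

\begin{proof}
Write $d=d_n$. Since $1\le\lambda_1=M\le n$, we have $1\le d\le1+L\ell\le2n^{1/4}\ell$. By Proposition \ref{large}, it suffices to consider the independent model.

Suppose that $Z_q>0$ for every prime power $q\le d$, and that $N_q=0$ for every prime power $q>d$. Then $F=\log\lcm(1,\ldots,d)$. These two requirements involve disjoint sets of the $Z_j$. Their joint probability is therefore at least
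\[
\prod_{q\le d}(1-e^{-\lambda_q})\,\exp\Bigl(-\sum_{q>d}a(q)\Bigr)
\ge\exp\Bigl(-2\sum_{q\le d}e^{-\lambda_q}-\sum_{q>d}a(q)\Bigr).
\]
We bound the exponent using $x^j=j\lambda_j/\theta$ and the inequalities $\lambda_q\le a(q)\le\lambda_q/(1-x^q)$ from Lemma \ref{A1}(i).

If $q>d$, then $x^q\le x^{d+1}<(d+1)/\theta\le1/2$. Hence $a(q)\le2$, and so $a(q)\le Cw(a(q))$.

If $q\le d$ and $\lambda_q\le\ell^2$, then $x^q\le d\ell^2/\theta\le1/2$ and $a(q)-\lambda_q\le2d\ell^4/\theta\le1$. As $a(q)\ge1$, it follows that $e^{-\lambda_q}\le5w(a(q))$.

The remaining $q\le d$ contribute at most $2de^{-\ell^2}=o(1)$. The exponent is thus at least $-CW_n^*-o(1)$.
\end{proof}

\begin{cor}\label{fail}
(i) If $\liminf W_n^*<\infty$, then no centering and scaling makes $\log O_n$ converge to a continuous distribution. This is so whenever $\theta/n$ does not tend to zero.\\
(ii) The same conclusion holds for some sequence $\theta\asymp n/\log\log n$.\\
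(iii) For every sequence $1\le L_0=o(\log\log n)$, there is a sequence $\theta\asymp n/L_0$ such that
\[
\PP\bigl(O_n=\lcm(1,2,\ldots,d_n)\bigr)\to1 .
\]
\end{cor}

\begin{proof}
Along a subsequence on which $W_n^*$ is bounded, Proposition \ref{W}(i) forces $\theta\ge n^{3/4}$ eventually. By Theorem \ref{atom}, the law of $\log O_n$ then has an atom whose mass is bounded away from zero. This excludes a continuous limit. The other assertions follow from Proposition \ref{W}(iii) and (iv), together with Theorem \ref{atom}.
\end{proof}

\begin{rem}
The exponent $1.11$ enters only through Proposition \ref{W}(i). If $[z-z^\beta,z]$ contains a prime for all large $z$, where $0<\beta<1$, then the same proof works with any exponent larger than $\beta/(1-\beta)$.
\end{rem}

\appendix
\section{Appendix. Auxiliary lemmas}
\begin{lem}\label{A1}
The following statements hold for all positive $u$ and $y$.\\
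(i) We have $e^{-u}\le h(u)\le1/(e^u-1)$, $h(u)\le\log(1+1/u)$ and $0\le h(u)-\log^+(1/u)\le2e^{-u}$.\\
(ii) We have $1\le-h'(u)/h(u)\le1+1/u$. Consequently
\[
\frac1y+\frac1L\le-\frac{a'(y)}{a(y)}\le\frac2y+\frac1L ,
\]
and $a(ky)\le a(y)/k$ for $k\ge1$, and $a(y+t)\le e^{-t/L}a(y)$ for $t\ge0$.\\
(iii) We have $b(y)\le(y+L)a(y)$.\\
(iv) If $\nu=n$ and $\theta\le n$, then $y_*\le2L\ell$.
\end{lem}

\begin{proof}
The first bounds in (i) follow from $h(u)=\sum_{k\ge1}e^{-ku}/k$. The next one follows from $1/(1-e^{-u})\le1+1/u$. For the last one, use $1\le u/(1-e^{-u})\le e^{u/2}$ when $u\le1$, and $h(u)\le1/(e^u-1)$ when $u>1$.

For (ii), note that $-h'(u)=1/(e^u-1)$. By (i), $-h'/h$ lies between $1$ and $1/(1-e^{-u})\le1+1/u$. With $u=y/L$, we also have $b(y)/a(y)=-yh'(u)/h(u)$, which gives (iii). Finally, $L\ge1$ in (iv), so $a(2L\ell)\le n/\{2\ell(n^2-1)\}<1$.
\end{proof}

\begin{lem}\label{A2}
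(i) If $y\ge1$ and $\phi$ is nonnegative, continuous, nonincreasing and integrable on $[y,\infty)$, then
\[
\sum_{q>y}\Lambda(q)\phi(q)\le C\Bigl(y\phi(y)+\int_y^\infty\phi(z)\,dz\Bigr).
\]
(ii) Let $Y\ge0$, and let $\phi$ be continuous and integrable on $[Y,\infty)$, with limit zero at infinity and total variation $K$. Then
\[
\sum_{\log q>Y}\frac{\Lambda(q)}q\,\phi(\log q)=\int_Y^\infty\phi(v)\,dv+O(K).
\]
\end{lem}

\begin{proof}
Integrate by parts. In (i), the sum is at most $\int_y^\infty\psi(z)\,d(-\phi(z))$, and $\psi(z)\le Cz$. In (ii), the function $\sum_{\log q\le v}\Lambda(q)/q-v$ is bounded, and $|\phi(Y)|\le K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e. Poisson process approximations for the Ewens sampling formula. \emph{Ann. Appl. Probab.} 2 (1992), 519--535.
\bibitem{AT} R. Arratia and S. Tavar\'e. Limit theorems for combinatorial structures via discrete process approximations. \emph{Random Structures Algorithms} 3 (1992), 321--345.
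\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz. The difference between consecutive primes, II. \emph{Proc. London Math. Soc.} 83 (2001), 532--562.
\bibitem{BT} A. D. Barbour and S. Tavar\'e. A rate for the Erd\H{o}s--Tur\'an law. \emph{Combin. Probab. Comput.} 3 (1994), 167--176.
\bibitem{Be} A. Beker. The R\'enyi entropy of the order of a random permutation. arXiv:2605.15063 (2026).
\bibitem{Cr} H. Cram\'er. On the order of magnitude of the difference between consecutive prime numbers. \emph{Acta Arith.} 2 (1936), 23--46.
\bibitem{DP} J. M. DeLaurentis and B. G. Pittel. Random permutations and Brownian motion. \emph{Pacific J. Math.} 119 (1985), 287--301.
\bibitem{Eb} S. Eberhard. Random generation under the Ewens distribution. arXiv:1808.08892 (2018).
\bibitem{ET} P. Erd\H{o}s and P. Tur\'an. On some problems of a statistical group-theory, III. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 309--320.
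\bibitem{Ew} W. J. Ewens. The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} 3 (1972), 87--112.
\bibitem{Fe} S. Feng. Large deviations associated with Poisson--Dirichlet distribution and Ewens sampling formula. \emph{Ann. Appl. Probab.} 17 (2007), 1570--1595.
\bibitem{GIM} A. Gnedin, A. Iksanov and A. Marynych. A generalization of the Erd\H{o}s--Tur\'an law for the order of random permutation. \emph{Combin. Probab. Comput.} 21 (2012), 715--733.
\bibitem{Hu} M. N. Huxley. On the difference between consecutive primes. \emph{Invent. Math.} 15 (1972), 164--170.
\bibitem{Jo} K. Johansson. The longest increasing subsequence in a random permutation and a unitary random matrix model. \emph{Math. Res. Lett.} 5 (1998), 63--82.
\bibitem{La} E. Landau. \"Uber die Maximalordnung der Permutationen gegebenen Grades. \emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
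\bibitem{MV} H. L. Montgomery and R. C. Vaughan. \emph{Multiplicative Number Theory I: Classical Theory}. Cambridge University Press, 2007.
\bibitem{SL} L. A. Shepp and S. P. Lloyd. Ordered cycle lengths in a random permutation. \emph{Trans. Amer. Math. Soc.} 121 (1966), 340--357.
\bibitem{SZ1} J. Storm and D. Zeindler. The order of large random permutations with cycle weights. \emph{Electron. J. Probab.} 20 (2015).
\bibitem{SZ2} J. Storm and D. Zeindler. Total variation distance and the Erd\H{o}s--Tur\'an law for random permutations with polynomially growing cycle weights. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1614--1640.
\bibitem{Ts1} K. Tsukuda. Estimating the large mutation parameter of the Ewens sampling formula. \emph{J. Appl. Probab.} 54 (2017), 42--54.
\bibitem{Ts2} K. Tsukuda. On Poisson approximations for the Ewens sampling formula when the mutation parameter grows with the sample size. \emph{Ann. Appl. Probab.} 29 (2019), 1188--1232.
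\bibitem{Wa} G. A. Watterson. The sampling theory of selectively neutral alleles. \emph{Adv. in Appl. Probab.} 6 (1974), 463--488.
\end{thebibliography}
\end{document}
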